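\documentclass{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\DeclareMathOperator\id{Id}
\DeclareMathOperator\End{End}
\newcommand{\boite}[1]{*+[F]{#1}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}

\title{Tree-compatible maps and derivations of the Butcher product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foissy deformed the grafting of decorated rooted trees by a linear map $\phi$, and showed that the result is a multiple pre-Lie algebra exactly when $\phi$ is tree-compatible. We give a short, self-contained proof of this theorem. For every $\phi$, the deformed graftings are derivations of the undeformed Butcher products. The defect of the pre-Lie relation is therefore a derivation too, and it is enough to evaluate it on a single vertex. One application of the Leibniz rule then gives both implications, over any field. The same method gives Foissy's criterion for the extension by a post-Lie algebra.
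\end{abstract}

\maketitle

\section*{Introduction}

A pre-Lie algebra, in the sense of Vinberg~\cite{Vinberg} and Gerstenhaber~\cite{Gerstenhaber}, is an algebra whose associator is symmetric in its first two arguments. The free ones are spanned by rooted trees, and the product of $x$ by $y$ is the sum of the graftings of $x$ on the vertices of $y$ \cite{ChapotonLivernet,DL}. The trees used for stochastic PDEs \cite{BHZ} are decorated on both edges and vertices. There is then one grafting product $\triangleleft_a$ for each decoration $a$ of the new edge, and these products satisfy the multiple pre-Lie relation of~\cite{BCCH}:
\begin{equation}\label{preLie}
x\triangleleft_a (y\triangleleft_{a'}z)-(x\triangleleft_a y)\triangleleft_{a'}z
=y\triangleleft_{a'}(x\triangleleft_a z)-(y\triangleleft_{a'} x)\triangleleft_a z.
\end{equation}
In this setting, grafting also changes two decorations, those of the new edge and of the vertex which receives it. Bruned and Manchon~\cite{BrunedManchon} showed that these particular products are isomorphic to the undeformed ones.

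Foissy~\cite{Foissy} allows an arbitrary change of decorations. Given vector spaces $D_E$ and $D_V$ of edge and vertex decorations, he associates grafting products $\triangleleft_a^\phi$ to any endomorphism $\phi$ of $D_E\otimes D_V$. His main theorem \cite[Theorem 3.3]{Foissy} states that they satisfy \eqref{preLie} if, and only if, $\phi$ is tree-compatible, which means that its two actions $\phi_{13}$ and $\phi_{23}$ on $D_E\otimes D_E\otimes D_V$ commute. For sufficiency, he expands \eqref{preLie} for three arbitrary trees into sums over pairs of vertices, following the action of $\phi$ on the tensor of all decorations. He then cancels the nested graftings, and matches the remaining terms according to whether the two vertices coincide. Necessity is a second computation.

Our aim is to prove this theorem without these expansions. We use the Butcher products $x\diamond_a y$, which graft $x$ on the root of $y$ and change no decoration. Whatever $\phi$ is, the operators $x\triangleleft_a^\phi-$ are derivations of these products. As derivations form a Lie algebra, the difference between the two sides of \eqref{preLie} is a derivation in the variable $z$. So we may assume that $z$ is a single vertex $b$, and the Leibniz rule shows that the difference is then
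\[
B_{x,y}\circ[\phi_{13},\phi_{23}](a\otimes a'\otimes b),
\]
where $B_{x,y}$ attaches $x$ and $y$ to a common root. Both implications follow from this formula. There is no sum over pairs of vertices and no case distinction. We use no result of~\cite{Foissy}, nor the fact that undeformed grafting is pre-Lie, which is obtained as the case $\phi=\id$.

The tools are classical. Grafting on the root goes back to Butcher~\cite{Butcher}. It makes rooted trees a free nonassociative permutative algebra \cite{DL,Livernet}, and the substitution used below is the composition of the corresponding operad, as described by Livernet~\cite{Livernet}. The closest precedent we know is the description of undeformed grafting of planar trees as a derivation of the Butcher product, found for example in Munthe-Kaas and F{\o}llesdal \cite[Example 7]{MKF}. Our contribution is to observe that the deformation only changes the values of this derivation on the generators, and to deduce Foissy's criteria from this.

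The first section introduces the trees and their derivations. The second proves the main theorem (Theorem~\ref{main}), then applies the method to post-Lie extensions (Proposition~\ref{post}). The last section gives two examples.

\begin{notation}
\begin{enumerate}
\item The base field $\K$ is arbitrary. The $\K$-vector spaces $D_E$ and $D_V$ are nonzero, of any dimension.
\item For two endomorphisms $f,g$ of a vector space, $[f,g]=f\circ g-g\circ f$.
\end{enumerate}
\end{notation}

\section{Construction}

\subsection{Decorated rooted trees and their derivations}

Let $\calT=\calT(D_E,D_V)$ be the space spanned by the non-planar rooted trees with edges decorated by $D_E$ and vertices decorated by $D_V$. Trees are linear in each decoration, and isomorphic decorated trees are identified. We fix bases of $D_E$ and $D_V$. The isomorphism classes of trees decorated by basis vectors then form a basis of $\calT$; we call them \emph{basis trees}. We identify $b\in D_V$ with the one-vertex tree decorated by $b$.

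\begin{definition}
\begin{enumerate}
\item Let $x,y$ be trees and $a\in D_E$. The Butcher product $x\diamond_a y$ is obtained by joining the roots of $x$ and $y$ with an edge decorated by $a$. Its root is the root of $y$.
\item A \emph{derivation} is a linear map $\delta:\calT\to\calT$ such that, for all $a,x,y$,
\[
\delta(x\diamond_a y)=\delta(x)\diamond_a y+x\diamond_a\delta(y).
\]
\item Let $y,t$ be trees and $v$ a vertex of $y$, decorated by $b_v$. The tree $y[v\leftarrow t]$ is obtained from $y$ by erasing $b_v$ and identifying $v$ with the root of $t$. For a linear map $f:D_V\to\calT$, we put
\[
\delta_f(y)=\sum_{v\text{ vertex of }y}y[v\leftarrow f(b_v)].
\]
\end{enumerate}
These constructions are extended by linearity.
\end{definition}

As in any algebra, linear combinations and commutators of derivations are derivations.

\begin{lemma}\label{der}
For any linear map $f:D_V\to\calT$, the map $\delta_f$ is the unique derivation extending $f$. In particular, a derivation which vanishes on $D_V$ is zero.
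\end{lemma}

\begin{proof}
Clearly $\delta_f(b)=f(b)$ for $b\in D_V$. In $\delta_f(x\diamond_a y)$, the vertices of $x$ contribute $\delta_f(x)\diamond_a y$ and those of $y$ contribute $x\diamond_a\delta_f(y)$, so $\delta_f$ is a derivation. Cutting an edge at the root writes any tree with at least two vertices as a Butcher product of two smaller trees, which gives uniqueness by induction.
\end{proof}

\subsection{Actions on decorations}

\begin{notation}
For $x,y\in\calT$, we define linear maps $B_x:D_E\otimes D_V\to\calT$ and $B_{x,y}:D_E\otimes D_E\otimes D_V\to\calT$ by $B_x(a\otimes b)=x\diamond_a b$ and
\[
B_{x,y}(a\otimes a'\otimes b)=
\begin{array}{c}
\xymatrix@C=4mm{x\ar@{-}[dr]_{a}&&y\ar@{-}[dl]^{a'}\\&\boite{b}&}
\end{array}
=x\diamond_a(y\diamond_{a'}b)=y\diamond_{a'}(x\diamond_a b).
\]
Let $\tau$ exchange the first two factors of $D_E\otimes D_E\otimes D_V$. Then $B_{y,x}=B_{x,y}\circ\tau$.
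\end{notation}

\begin{definition}[see \cite{Foissy}]
Let $\phi$ be an endomorphism of $D_E\otimes D_V$.
\begin{enumerate}
\item We put $\phi_{23}=\id\otimes\phi$ and $\phi_{13}=\tau\circ\phi_{23}\circ\tau$. The map $\phi$ is \emph{tree-compatible} if $[\phi_{13},\phi_{23}]=0$.
\item For $a\in D_E$ and trees $x,y$, the deformed grafting product is
\[
x\triangleleft_a^\phi y=\sum_{v\text{ vertex of }y}y\bigl[v\leftarrow B_x\circ\phi(a\otimes b_v)\bigr].
\]
\end{enumerate}
\end{definition}

Thus $x$ is grafted on each vertex $v$ of $y$ in turn, and the new edge and $v$ are jointly decorated by $\phi(a\otimes b_v)$. By Lemma~\ref{der}, the operator $L_{a\otimes x}=x\triangleleft_a^\phi-$ is the derivation such that
\begin{equation}\label{gen}
L_{a\otimes x}(b)=B_x\circ\phi(a\otimes b)\qquad\text{for all }b\in D_V.
\end{equation}

\begin{example}
If $\phi=f\otimes g$, then for $a,a'\in D_E$ and $b,b'\in D_V$,
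\[
x\triangleleft_a^\phi
\begin{array}{c}\xymatrix{\boite{b'}\ar@{-}[d]^{a'}\\\boite{b}}\end{array}
=
\begin{array}{c}\xymatrix{x\ar@{-}[d]^{f(a)}\\\boite{g(b')}\ar@{-}[d]^{a'}\\\boite{b}}\end{array}
+
\begin{array}{c}\xymatrix@C=1mm{x\ar@{-}[dr]_{f(a)}&&\boite{b'}\ar@{-}[dl]^{a'}\\&\boite{g(b)}&}\end{array}.
\]
The two terms are $(x\triangleleft_a^\phi b')\diamond_{a'}b$ and $b'\diamond_{a'}(x\triangleleft_a^\phi b)$.
\end{example}

\section{Pre- and post-Lie structures}

\subsection{Multiple pre-Lie algebras}

\begin{definition}[see \cite{BCCH,BrunedManchon,Foissy}]
A $D_E$-multiple pre-Lie algebra is a vector space with bilinear products $\triangleleft_a$, depending linearly on $a\in D_E$, which satisfy \eqref{preLie} for all $a,a',x,y,z$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.3]{Foissy}}]\label{main}
Let $\phi$ be an endomorphism of $D_E\otimes D_V$. The products $\triangleleft_a^\phi$ make $\calT$ a $D_E$-multiple pre-Lie algebra if, and only if, $\phi$ is tree-compatible.
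\end{theorem}

\begin{proof}
Let $a,a'\in D_E$ and $x,y\in\calT$. The difference between the two sides of \eqref{preLie} is $K(z)$, where
\[
K=[L_{a\otimes x},L_{a'\otimes y}]-L_{a'\otimes(x\triangleleft_a^\phi y)}+L_{a\otimes(y\triangleleft_{a'}^\phi x)}
\]
is a derivation. Let $b\in D_V$, and write $\phi(a'\otimes b)=\sum_i a_i\otimes b_i$. The Leibniz rule, applied to $y\triangleleft_{a'}^\phi b=\sum_i y\diamond_{a_i}b_i$, and \eqref{gen} give
\begin{align*}
x\triangleleft_a^\phi(y\triangleleft_{a'}^\phi b)
&=\sum_i(x\triangleleft_a^\phi y)\diamond_{a_i}b_i+\sum_i y\diamond_{a_i}B_x(\phi(a\otimes b_i))\\
&=(x\triangleleft_a^\phi y)\triangleleft_{a'}^\phi b+B_{x,y}\circ\phi_{13}\circ\phi_{23}(a\otimes a'\otimes b).
\end{align*}
As $B_{y,x}=B_{x,y}\circ\tau$, exchanging $(a,x)$ and $(a',y)$ conjugates $\phi_{13}\circ\phi_{23}$ by $\tau$ in the last term, which turns it into $\phi_{23}\circ\phi_{13}$. Hence
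\begin{equation}\label{defect}
K(b)=B_{x,y}\circ[\phi_{13},\phi_{23}](a\otimes a'\otimes b).
\end{equation}

$\Longrightarrow$. Take for $x$ and $y$ two distinct basis trees. Then $B_{x,y}$ sends distinct basis tensors to distinct basis trees, so it is injective. As $K=0$ for all $a,a'$, \eqref{defect} gives $[\phi_{13},\phi_{23}]=0$.

$\Longleftarrow$. By \eqref{defect}, the derivation $K$ vanishes on $D_V$. By Lemma~\ref{der}, $K=0$.
\end{proof}

\begin{remark}
For an arbitrary $\phi$, this computes the defect of \eqref{preLie} on all trees: $K=\delta_f$, where $f(b)$ is the right-hand side of \eqref{defect}.
\end{remark}

\subsection{Associated post-Lie algebras}

\begin{definition}[see \cite{Vallette}]
A post-Lie algebra is a Lie algebra $(\g,\{-,-\})$ with a bilinear product $\triangleleft$ such that, for all $u,v,w\in\g$,
\begin{align}
u\triangleleft\{v,w\}&=\{u\triangleleft v,w\}+\{v,u\triangleleft w\},\label{post1}\\
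\llbracket u,v\rrbracket\triangleleft w&=u\triangleleft(v\triangleleft w)-v\triangleleft(u\triangleleft w),\label{post2}
\end{align}
where $\llbracket u,v\rrbracket=\{u,v\}+u\triangleleft v-v\triangleleft u$.
\end{definition}

We fix an endomorphism $\phi$ of $D_E\otimes D_V$, a post-Lie algebra $P$, and linear maps $\psi_E:P\to\End(D_E)$ and $\psi_V:P\to\End(D_V)$. Let $\h=D_E\otimes\calT$ and $\g=\h\oplus P$. For $p\in P$, we put $L_p=\delta_{\psi_V(p)}$; this operator applies $\psi_V(p)$ to each vertex in turn. By linearity, every $u\in\g$ now defines a derivation $L_u$ of $\calT$. The construction of~\cite{Foissy} extends the operations of $P$ to a product and an alternating bracket on $\g$, by
\begin{align*}
u\triangleleft(a\otimes x)&=a\otimes L_u(x),&\h\triangleleft P&=0,\\
\{a\otimes x,p\}&=\psi_E(p)(a)\otimes x,&\{\h,\h\}&=0.
\end{align*}

\begin{proposition}[{see \cite[Proposition 3.9]{Foissy}}]\label{post}
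These operations make $\g$ a post-Lie algebra if, and only if, $\phi$ is tree-compatible and, for all $p,q\in P$,
\begin{align}
\psi_E(\{p,q\})&=[\psi_E(q),\psi_E(p)],\label{c1}\\
\psi_E(p\triangleleft q)&=0,\label{c2}\\
\psi_V(\llbracket p,q\rrbracket)&=[\psi_V(p),\psi_V(q)],\label{c3}\\
\phi\circ(\psi_E(p)\otimes\id)&=[\phi,\id\otimes\psi_V(p)].\label{c4}
\end{align}
\end{proposition}

\begin{proof}
The projection $\pi:\g\to P$ respects both operations, and $u\triangleleft q=\pi(u)\triangleleft q$ for $q\in P$. So \eqref{post1} holds when $v,w\in P$, and \eqref{post2} holds when $w\in P$.

\emph{Jacobi relation.} It holds on $P$, and all its terms vanish if two arguments are in $\h$. For the arguments $a\otimes x,p,q$, it is \eqref{c1} applied to $a$ and tensored with $x$.

\emph{Relation \eqref{post1}.} It is antisymmetric in $v,w$, and all its terms vanish if $v,w\in\h$. For $v=a\otimes x$ and $w=q\in P$, the first two terms both equal $\psi_E(q)(a)\otimes L_u(x)$, and the third is $\psi_E(\pi(u)\triangleleft q)(a)\otimes x$. So \eqref{post1} is equivalent to \eqref{c2}.

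\emph{Relation \eqref{post2}.} It holds for all $w\in\h$ if, and only if, the derivation
\[
K_{u,v}=[L_u,L_v]-L_{\llbracket u,v\rrbracket}=-K_{v,u}
\]
is zero, which by Lemma~\ref{der} can be tested on $D_V$. For $u,v\in\h$, the condition is the tree-compatibility of $\phi$, by Theorem~\ref{main}. For $u,v\in P$, it is \eqref{c3}. Finally, let $u=a\otimes x$ and $v=p\in P$. The definitions and the Leibniz rule give
\begin{align*}
\llbracket u,p\rrbracket&=\psi_E(p)(a)\otimes x-a\otimes L_p(x),&
L_p\circ B_x&=B_{L_p(x)}+B_x\circ(\id\otimes\psi_V(p)).
\end{align*}
When $K_{u,p}(b)$ is computed with \eqref{gen}, the two terms containing $L_p(x)$ cancel, leaving
\[
K_{u,p}(b)=B_x\circ\bigl([\phi,\id\otimes\psi_V(p)]-\phi\circ(\psi_E(p)\otimes\id)\bigr)(a\otimes b).
\]
As $B_x$ is injective when $x$ is a basis tree, the last condition is \eqref{c4}.
\end{proof}

\section{Examples}

\subsection{Stochastic PDEs}

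Let $\K$ be of characteristic zero, and let $D_E=D_V$ have basis $\N^{d+1}$. The grafting used for stochastic PDEs without noise corresponds to
\[
\phi(a\otimes b)=\sum_{l\leq\min(a,b)}\binom{b}{l}(a-l)\otimes(b-l),
\]
in multi-index notation. Foissy~\cite{Foissy} showed that this map is an exponential. If we identify $a\otimes b$ with the monomial $s^at^b/a!$ of $\K[s_0,\ldots,s_d,t_0,\ldots,t_d]$, his formula reads
\[
\phi=\sum_{l\in\N^{d+1}}\frac{\partial_s^l\partial_t^l}{l!}=\exp\Bigl(\sum_{i=0}^d\partial_{s_i}\partial_{t_i}\Bigr).
\]
So $\phi_{13}$ and $\phi_{23}$ are series of differential operators with constant coefficients, acting on polynomials. They commute, and Theorem~\ref{main} applies.

Now let $P$ have basis $X_0,\ldots,X_d$, with zero product and bracket. Let $\psi_E(X_i)=\partial_{s_i}$, and let $\psi_V(X_i)$ be the multiplication by $t_i$. Conditions \eqref{c1}--\eqref{c3} are clear, and \eqref{c4} is the relation $[\phi,t_i]=\phi\circ\partial_{s_i}$, which follows from $[\partial_{t_i}^k,t_i]=k\partial_{t_i}^{k-1}$. As in~\cite{Foissy}, this gives the post-Lie algebra of Bruned and Katsetsiadis~\cite{BK} in the case without noise.

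\subsection{An example in small dimension}

In the proof of Theorem~\ref{main}, it matters that $x$ and $y$ are distinct. Let $D_E$ have basis $(a_1,a_2)$, let $f,g$ be two endomorphisms of $D_V=\K^2$ which do not commute, and put
\begin{align*}
\phi(a_1\otimes b)&=a_1\otimes f(b)+a_2\otimes g(b),&\phi(a_2\otimes b)&=0.
\end{align*}
Then $[\phi_{13},\phi_{23}]$ vanishes on $a_i\otimes a_j\otimes b$ for $(i,j)\neq(1,1)$, and
\[
[\phi_{13},\phi_{23}](a_1\otimes a_1\otimes b)=(a_1\otimes a_2-a_2\otimes a_1)\otimes[f,g](b).
\]
So $\phi$ is not tree-compatible. However, $B_{x,x}=B_{x,x}\circ\tau$ annihilates this tensor, so by \eqref{defect} and Lemma~\ref{der}, relation \eqref{preLie} holds whenever $x=y$. For the same reason, the two leaf decorations in the proof of necessity in~\cite{Foissy} should be chosen linearly independent. This does not affect the result there, since every $\phi$ is tree-compatible when $\dim D_V=1$.

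\end{document}
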